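\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\qedbox}{\hfill$\square$}
\begin{document}

\title{Time Series with Arbitrary Nonlinearities at Fixed Fourier Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is determined which time series can be generated by prescribing the Fourier phases while the moduli are left untouched.
For the moduli of Gaussian white noise and phases chosen independently of them, the possible limits for long series are exactly the processes $\sqrt{\pi/4}\,Y+\sqrt{1-\pi/4}\,Z$.
Here $Z$ is Gaussian white noise and $Y$ is an arbitrary independent, uncorrelated, stationary process of variance at most one.
The classification extends to every integrable power spectrum.
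Tails and nonlinear temporal correlations can thus be prescribed together, whereas the kurtosis and the nonlinear prediction error obey sharp lower bounds.
In addition, an explicit rule for adjacent phases is shown to produce a power law tail with any given exponent $\alpha>2$.
\end{abstract}

\maketitle

{\it Introduction.}
A real time series $g(t)$ of length $N$ splits into moduli and phases through its Fourier coefficients
\begin{equation}
\hat g(k)=\frac1{\sqrt N}\sum_{t=0}^{N-1}g(t)\,e(-kt/N)=|\hat g(k)|\,e^{i\phi(k)},
\end{equation}
where $e(x)=e^{2\pi ix}$.
The moduli fix the autocorrelation, so everything else must be supplied by the phases.
Surrogate data tests use this fact to remove nonlinearities \cite{Theiler92,Schreiber96}.

R\"ath and Laut \cite{Raeth15} used it to create them.
They imposed constraints of the form $\phi(k+\Delta)=\phi(k)+d\phi+\eta$, with a shift $d\phi$ and a noise term $\eta$, on Gaussian white noise.
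Six tuned constraints gave a series whose tails could be fitted, over a finite range, by power laws with exponents near the value three known from market indices \cite{Gopi99}.
A later study found that this series matches the amplitude distribution of Dow Jones returns but not their dynamic nonlinearities \cite{Schreiber18}.
In vibration testing, phases are adjusted to reach given values of the kurtosis and other moments \cite{Steinwolf96,Holtkamp}.
These works do not decide which statistics can be reached.

On the rigorous side, a recent preprint by OpenAI \cite{OpenAI1} constructs sequences of signs $\pm1$ with an asymptotically flat spectrum; see also \cite{OpenAI2}.
This settles one amplitude distribution at one spectrum, in a very strong sense, without prescribing the joint statistics of successive values.

Here we characterize all processes that can be generated by phases chosen independently of the moduli, for any spectrum and including all joint distributions (Theorem 2).
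We first solve a simple rule for adjacent phases that replaces the tuning of \cite{Raeth15} by a formula (Theorem 1).
All results are analytical and concern the limit $N\to\infty$.

{\it Methods.}
Let $S(\theta)\ge0$ be an even, integrable power spectrum on $\mathbb R/\mathbb Z$, and let $S_k$ be its average over $|\theta-k/N|\le1/(2N)$.
Integrability gives $\max_kS_k=o(N)$.
The moduli are
\begin{equation}
|\hat g(k)|=R_k\sqrt{S_k},\qquad 0<k<N/2,
\label{moduli}
\end{equation}
with independent, identically distributed $R_k\ge0$, $\av{R_k^2}=1$ and $\av{R_k}=\mu$.
The other modes follow from $\hat g(-k)=\overline{\hat g(k)}$.
The real modes $k=0,N/2$ carry a vanishing share of the power and are dropped when convenient.
Gaussian white noise has $S=1$ and Rayleigh distributed $R_k$, so that $\mu^2=\pi/4$.
Nonrandom moduli correspond to $\mu=1$.

A {\it phase rule} is any choice of the $\phi(k)$ for each $N$, random or not, that is independent of the $R_k$.
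The constraints of \cite{Raeth15} are of this kind.

We describe a series by its empirical law $\Law(g)$, the distribution of $(g(t+j))_{j\ge0}$ when $t$ is uniform modulo $N$.
Its marginals are the point clouds of all delay embeddings \cite{Packard80}.
Laws are compared by
\begin{equation}
\dist(X,X')=\inf\Big\langle\sum_{j\ge0}2^{-j-1}\min(1,|X_j-X'_j|)\Big\rangle ,
\end{equation}
where the infimum runs over couplings.
This distance metrizes the convergence of all finite-dimensional distributions and is convex under mixtures.
With $\|g\|^2=N^{-1}\sum_t|g(t)|^2=\|\hat g\|^2$ one has
$\dist(\Law(g),\Law(g'))\le\|g-g'\|$.

A rule {\it generates} the process $X$ if $\dist(\Law(g),X)\to0$ in probability.
Thus a single long realization has the statistics of $X$.
Equivalently, for all $d$ and $\xi\in\mathbb R^d$,
\begin{equation}
\Phi_g(\xi)=\frac1N\sum_t\exp\Big(i\sum_{j<d}\xi_jg(t+j)\Big)
\end{equation}
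converges in probability to the characteristic function $\Phi_X(\xi)$.
Stationary always means strictly stationary, and ergodicity is not assumed.
A process with a spectral density has mean zero, and it is {\it white} if this density is one.
We write $Z$ for the stationary Gaussian process with spectral density $S$.

Three tools are needed.
The first separates the phases from the randomness of the moduli.

{\it Lemma 1.}
Let $y$ have the phases of $g$ and the moduli $\sqrt{S_k}$, and put $\Gamma(\xi)=\Phi_Z(\sqrt{1-\mu^2}\,\xi)$.
Then $\av{|\Phi_g(\xi)-\Gamma(\xi)\Phi_y(\mu\xi)|^2}\to0$, uniformly in the phases.

{\it Proof.}
Fix any phases for each $N$. Then $g=\mu y+z$ with
\[
z(t)=\frac2{\sqrt N}\sum_{0<k<N/2}(R_k-\mu)\sqrt{S_k}\cos\Big(\frac{2\pi kt}N+\phi(k)\Big).
\]
Its covariance is
\[
\av{z(t)z(t')}=(1-\mu^2)\,[C_N(t-t')+\tilde C_N(t+t')],
\]
where $C_N(j)=N^{-1}\sum_kS_ke(kj/N)$, the sum running over all modes, and $\tilde C_N$ has an extra factor $e^{2i\phi(k)}$ in each term.
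For fixed $j$, $C_N(j)\to\av{Z_0Z_j}$.
By Parseval's identity, both $C_N$ and $\tilde C_N$ have mean square $N^{-2}\sum_kS_k^2=o(1)$ over $j$.

Let $z_t=(z(t+j))_{j<d}$.
For all but $o(N^2)$ pairs $t,t'$, the covariance matrix of $(z_t,z_{t'})$ is therefore within $o(1)$ of that of two independent copies of $\sqrt{1-\mu^2}(Z_j)_{j<d}$.
The coefficients of the $R_k-\mu$ are uniformly $o(1)$, so Lindeberg's theorem gives
$\av{(e^{i\xi\cdot z_t}-\Gamma)(e^{-i\xi\cdot z_{t'}}-\Gamma)}=o(1)$ for these pairs.
The quantity in the lemma is at most the average of the modulus of this expression over $t,t'$. \qedbox

The second tool is the standard fact that a chirp has a flat spectrum on the band it sweeps.

{\it Lemma 2.}
(a) Let $x(t)=e(\omega t+\lambda t^2/2N)$ for $0\le t<T$ and $x(t)=0$ otherwise, with $T/N\to\tau$ and $0<|\lambda|\tau<1$.
Let $I$ be the interval from $\omega$ to $\omega+\lambda\tau$ modulo one.
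Then $\big\||\hat x(k)|-|\lambda|^{-1/2}1_I(k/N)\big\|\to0$.
(b) As $|\lambda|\to\infty$, the moduli of the Fourier coefficients of $e(\lambda z^2/2)$ on $[0,1)$ differ from $|\lambda|^{-1/2}1_{[0,1]}(n/\lambda)$ by $o(1)$ in $\ell^2$.

{\it Proof.}
For $k/N\in I$, the derivative of the phase in the sum $\sqrt N\hat x(k)$ is monotone and bounded in modulus by a constant below one.
The sum then equals the corresponding integral up to $O(1)$ (\cite{Titchmarsh}, Lemma 4.8).
Completing the square gives a Fresnel integral, so $|\hat x(k)|\to|\lambda|^{-1/2}$ uniformly on compact subsets of the interior of $I$.
These frequencies exhaust the total power $\tau=|I|/|\lambda|$, and by Parseval's identity the others are negligible.
Part (b) follows in the same way, starting from the integral. \qedbox

The third tool is Kahn's matching theorem (\cite{Kahn96}, Theorem 1.2).
For every $K$ and $\eps>0$ there is $\gamma>0$ with the following property.
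Give nonnegative weights to the edges of a finite hypergraph whose edges have at most $K$ vertices.
Suppose that the weight through each vertex is at most one and the weight through each pair of vertices is below $\gamma$.
Then there are pairwise disjoint edges whose number is at least $1-\eps$ times the total weight.

{\it Time series with phase correlations.}
As a first case we take $S=1$ and couple only adjacent phases.
Divide the modes $0<k<N/2$ into consecutive blocks of length $B$.
Draw the phase of the first mode $k_b$ of block $b$ uniformly, and continue within the block by
\begin{equation}
\phi(k+1)=\phi(k)+d\phi_b .
\label{rule}
\end{equation}
The shifts $d\phi_b$ have a common density $w/2\pi$ on $[-\pi,\pi]$, and all draws are independent.
The fewer than $B$ leftover modes get arbitrary phases.
That the distribution of phase differences shapes the envelope of a signal is known from seismology \cite{Ohsaki79}.
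The following is an exact version for this rule.

{\it Theorem 1.}
If $B\to\infty$ and $B^2/N\to0$, rule (\ref{rule}) generates
\begin{equation}
X_t=\sqrt{1-\mu^2+\mu^2w(\Theta)}\;Z_t ,
\label{envelope}
\end{equation}
where $\Theta$ is uniform on $[-\pi,\pi]$ and independent of $Z$.
For fixed $B$ the same holds with $w$ replaced by its Fej\'er mean
$w_B(\vartheta)=B^{-1}\av{|D_B(d\phi_b-\vartheta)|^2}$, where $D_B(\vartheta)=\sum_{j=0}^{B-1}e^{ij\vartheta}$.

{\it Proof.}
The leftover modes contribute $O(B/N)$ to $\|y\|^2$ and can be omitted.
With $\vartheta_t=-2\pi t/N$,
\[
y(t)=\frac2{\sqrt N}\sum_b\mathrm{Re}\big[e^{i\phi(k_b)}e(k_bt/N)D_B(d\phi_b-\vartheta_t)\big].
\]
The terms are independent, centered, and bounded by $2B/\sqrt N\to0$.
The covariance is $\av{y(t)y(t')}=\mathrm{Re}[c(t-t')A(t,t')]$, with
\begin{align*}
c(j)&=(2B/N)\textstyle\sum_be(k_bj/N),\\
A(t,t')&=B^{-1}\av{D_B(d\phi_b-\vartheta_t)\overline{D_B(d\phi_b-\vartheta_{t'})}}.
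\end{align*}
Here $|c|\le1$, $\mathrm{Re}\,c(j)\to\delta_{j0}$ for fixed $j$, and the mean square of $c$ over all $j$ is at most $2B/N$.
Further, $|A(t,t')|^2\le w_B(\vartheta_t)w_B(\vartheta_{t'})$, and $w_B(\vartheta_t)$ has time average one.
Since $|D_B'|\le B^2$, for fixed $i,j$ we have
$A(t+i,t+j)=w_B(\vartheta_t)+o(1+w_B(\vartheta_t))$.

By Lindeberg's theorem, for all but $o(N^2)$ pairs $t,t'$ the delay vectors at $t$ and $t'$ are asymptotically independent Gaussian vectors.
Their entries are independent, with variances $w_B(\vartheta_t)$ and $w_B(\vartheta_{t'})$.
Hence $\Phi_y(\xi)$ has variance $o(1)$ and mean
$N^{-1}\sum_t\exp(-w_B(\vartheta_t)|\xi|^2/2)+o(1)$.
As $|w_B'|\le B^2$, this sum equals the integral over $\vartheta$ up to $O(B^2/N)$.
For $B\to\infty$, Fej\'er's theorem gives $w_B\to w$ in $L^1$.
Lemma 1 completes the proof. \qedbox

The first example of \cite{Raeth15} is the case $B=2$ with Gaussian shifts of mean $d\phi$ and standard deviation $\sigma_\eta$.
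Then $w_2(\vartheta)=1+e^{-\sigma_\eta^2/2}\cos(\vartheta-d\phi)$, which is the variance modulation seen there.
For any fixed $B$ we have $w_B\le B$, so $P(|X_t|>x)\le2e^{-x^2/2B}$ and there is no true power law.

For growing $B$, choose $\alpha>2$, draw $U_b$ uniformly from $[-1,1]$ and set
\begin{equation}
d\phi_b=\pi\,\mathrm{sgn}(U_b)\,|U_b|^{\alpha/(\alpha-2)} .
\label{shift}
\end{equation}
Then $w(\vartheta)=(1-2/\alpha)|\vartheta/\pi|^{-2/\alpha}$, so that $P(w(\Theta)>x)=[(1-2/\alpha)/x]^{\alpha/2}$ for large $x$.
Conditioning on $Z_t$ in (\ref{envelope}) and using dominated convergence gives, as $x\to\infty$,
\begin{equation}
P(|X_t|>x)\sim\av{|Z_0|^\alpha}\,\big[\mu^2(1-2/\alpha)\big]^{\alpha/2}\,x^{-\alpha}.
\label{tail}
\end{equation}
For Gaussian noise, the shifts $d\phi_b=\pi U_b^3$ thus yield the inverse cubic law
$P(|X_t|>x)\sim\pi x^{-3}/(6\sqrt6)$.

The volatility $V=n^{-1}\sum_{j<n}|X_j|$ has the same exponent.
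Indeed, every stationary process satisfies
$P(|X_0|>nx)\le P(V>x)\le nP(|X_0|>x)$.

{\it Time series with prescribed statistics.}
The processes (\ref{envelope}) are Gaussian apart from a slow envelope.
We now allow arbitrary phase rules.

{\it Theorem 2.}
For the moduli (\ref{moduli}), a process $X$ is generated by some phase rule if and only if, in distribution,
\begin{equation}
X=\mu Y+\sqrt{1-\mu^2}\,Z ,
\label{main}
\end{equation}
where $Y$ is stationary, independent of $Z$, and has a spectral density $S_Y\le S$.
Every such $X$ is generated by a nonrandom rule.

{\it Proof of necessity.}
Let a rule generate $X$.
By Lemma 1, $\av{\Phi_y(\mu\xi)}\to\Phi_X(\xi)/\Gamma(\xi)$.
The laws $\Law(y)$, averaged over the phases, are stationary with second moments $C_N(j)$.
They are therefore tight, and any limit point $Y$ satisfies $\Phi_X(\xi)=\Gamma(\xi)\Phi_Y(\mu\xi)$, which is (\ref{main}).
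By Fatou's lemma,
\[
\Big\langle\Big|\sum_ja_jY_j\Big|^2\Big\rangle\le\int\Big|\sum_ja_je(j\theta)\Big|^2S(\theta)\,d\theta
\]
for all finite sequences $a_j$.
So the spectral measure of $Y$ is dominated by $S\,d\theta$. \qedbox

{\it Proof of sufficiency.}
By Lemma 1 it is enough to construct nonrandom real series $y$, one for each $N$, with
\begin{equation}
|\hat y(k)|^2=S_k\ \text{ for all }k,\qquad\Law(y)\to Y .
\label{goal}
\end{equation}
Steps 1--4 do this for $S=1$ and white $Y$, and Step 5 removes this restriction.

The idea is to approximate $Y$ by a quasiperiodic signal and to sweep its spectral lines so that they cover the frequency axis once.
Steps 2--4 adapt the scheme of \cite{OpenAI1}, from which we take the splitting of lines by quadratic phases, the packing by random slots and hypergraph matching, and the sampling along chirps.
There the velocities of the signal range over a whole torus.
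To prescribe the dynamics we must confine them to a small box.
This requires the construction in Step 1 and a weighted packing in Step 3.

Fix $0<\eps<1/8$. A {\it model} consists of a box $Q\subset\mathbb R^r$ of velocities $a$ and a function
\[
f(x)=2\,\mathrm{Re}\sum_{m\in M}c_m\,e(m\cdot x)
\]
on $\mathbb R^r/\mathbb Z^r$.
Here $M$ is a finite set of nonzero, pairwise nonparallel integer vectors, and $c_m\ne0$.
We require three properties.

(i) For $x$ uniform on the torus,
$\sup_{a\in Q}\dist\big((f(x+ja))_j,Y\big)<\eps$.

(ii) For $a$ uniform in $Q$, each frequency $m\cdot a$ modulo one has a continuous density $p_m$ with compact support in $(0,1/2)$.

(iii) $\sum_m|c_m|^2>1/2-\eps$, and $\sum_m|c_m|^2p_m(\theta)<1+\eps$ for all $\theta$.

Because $m$ and $m'$ are not parallel, any two frequencies $m\cdot a$ and $m'\cdot a$ have a bounded joint density.

{\it Step 1: A model exists.}
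Concatenate independent samples of $(Y_0,\dots,Y_{\ell-1})$ to a series $u$ of length $L$, continued periodically.
Write $u(t)=\sum_\omega u_\omega e(\omega t)$ with $\omega\in L^{-1}\mathbb Z\cap(-1/2,1/2]$.
Fix $\ell$ large and let $L\to\infty$.
By the law of large numbers, almost surely $\dist(\Law(u),Y)<\eps/4$ eventually, and the autocovariances of $u$ tend to $\delta_{j0}$.
The measure $\varrho=\sum_\omega|u_\omega|^2\delta_\omega$ then converges weakly to $d\omega$.
We fix such a realization and choose $L$ last.

We read $u$ with a clock that occasionally skips a step.
On $\mathbb R^r/L\mathbb Z^r$ put
\[
f_0(x)=u(\lfloor x_1\rfloor+\dots+\lfloor x_r\rfloor),
\]
and let $Q$ consist of the vectors $a=(1,0,\dots,0)+s$ with $s\in[0,\delta]^r$.
For uniform $x$ the starting time $t_0=\sum_i\lfloor x_i\rfloor$ is uniform modulo $L$.
We have $f_0(x+ja)=u(t_0+j)$ except with probability at most $r\delta j$.
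So this process is within $r\delta$ of $\Law(u)$.

In one variable, $e(\omega\lfloor x\rfloor)=\sum_{n\in\mathbb Z}\gamma_n(\omega)e((\omega+n)x)$ with
\[
|\gamma_n(\omega)|^2=\frac{\sin^2\pi\omega}{\pi^2(\omega+n)^2},\qquad\sum_n|\gamma_n(\omega)|^2=1 .
\]
For $n\in\mathbb Z^r$, the function $f_0$ therefore has the coefficient $u_\omega\prod_i\gamma_{n_i}(\omega)$ at
$m=(\omega+n_1,\dots,\omega+n_r)$.

We keep only $0<\omega<1/2$ and vectors $n$ that have both a $0$ and a $1$ among their entries.
The resulting $m$ are pairwise nonparallel.
To see this, let $m'=cm$.
Two entries of $m$ differ by one and all entries of $m'$ differ by integers, so $c$ is an integer.
By symmetry so is $1/c$.
The case $c=-1$ is excluded by $0<\omega+\omega'<1$, and hence $m'=m$.

Take a continuous $0\le\chi\le1$ with compact support in $(0,1/2)$, and put
$\beta_n(\omega)=\chi(\omega)^2\prod_i|\gamma_{n_i}(\omega)|^2$.
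On the support of $\chi$, both $|\gamma_0|^2$ and $|\gamma_1|^2$ exceed some $c_0>0$.
The discarded $n$ thus carry at most a fraction $2(1-c_0)^r$ of the power.
So we can choose $\chi$, then $r\ge2$, and then a finite set $\mathcal N$ of retained $n$ such that
\begin{equation}
\sum_{n\in\mathcal N}\beta_n\le1,\qquad\sum_{n\in\mathcal N}\int\beta_n\,d\omega>\frac12-\frac{\eps^2}{32}.
\label{beta}
\end{equation}

Define $f$ by $c_m=\chi(\omega)u_\omega\prod_i\gamma_{n_i}(\omega)$ for $n\in\mathcal N$, omitting zero terms.
For large $L$, $\sum|c_m|^2=\sum_n\int\beta_nd\varrho$ obeys the second bound in (\ref{beta}), and
\[
\|f_0-f\|_2^2\le\|f_0\|_2^2-\|f\|_2^2<\eps^2/16 .
\]
This gives the first part of (iii), and also (i) if $r\delta<\eps/4$.

Modulo one, $m\cdot a=\omega+m\cdot s=\omega(1+\sum_is_i)+n\cdot s$.
For small $\delta$ this stays in a compact subset of $(0,1/2)$.
Its density $p_{\omega,n}(\theta)$ is a convolution of $r\ge2$ uniform densities.
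It is jointly continuous in $\theta$ and $\omega\in\operatorname{supp}\chi$, which gives (ii).
As $L\to\infty$ it follows that, uniformly in $\theta$,
\begin{align*}
\sum_m|c_m|^2p_m(\theta)&\to\sum_{n\in\mathcal N}\int\beta_n(\omega)p_{\omega,n}(\theta)\,d\omega\\
&=\sum_{n\in\mathcal N}\Big\langle\frac1{\varsigma}\,\beta_n\Big(\frac{\theta-n\cdot s}{\varsigma}\Big)\Big\rangle_s ,
\end{align*}
where $\varsigma=1+\sum_is_i$.
As $\delta\to0$, the last expression tends uniformly to $\sum_n\beta_n(\theta)\le1$.
Choosing $\delta$ small and then $L$ large yields (iii).
Finally, dividing $x$ and $a$ by $L$ makes the vectors $m$ integral.

{\it Step 2: Matching power and sweep rate.}
We show that there is a model and a vector $v$ with
\begin{equation}
|c_m|^2=|m\cdot v|\quad\text{for all }m\in M .
\label{balance}
\end{equation}
Start from any model, with $M=\{m_1,\dots,m_q\}$, and any $v$ with all $m_i\cdot v\ne0$.
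Choose $b_j^0$ orthogonal to $m_j$ but to no other $m_i$.
The map
\[
\zeta\in\mathbb R^q\mapsto\Big(\prod_jm_i\cdot(b_j^0+\zeta_jm_j)\Big)_{i=1}^q
\]
vanishes at $\zeta=0$, where its Jacobian is diagonal and invertible.
Its image therefore contains a neighborhood of zero.
After rescaling one vector, we obtain $b_1,\dots,b_q$ with
\begin{equation}
\prod_j|m\cdot b_j|=\frac{|c_m|^2}{|m\cdot v|}\quad\text{for all }m\in M .
\label{tune}
\end{equation}

Introduce new variables $z\in[0,1)^q$ and set
$f_\lambda(x,z)=f(x+\frac\lambda2\sum_jb_jz_j^2)$.
Moving $x$ with velocity $a$ at fixed $z$ gives the same process as before.
The coefficient of $f_\lambda$ at $(m,n)$ is $c_m$ times a product of $q$ coefficients of the type in Lemma 2(b).

Keep those $(m,n)$ with $n_j/(\lambda m\cdot b_j)\in[0,1]$ for all $j$.
Retain their arguments and set their squared moduli to
\[
|c_m|^2\prod_j|\lambda m\cdot b_j|^{-1}=\lambda^{-q}|m\cdot v| ,
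\]
where (\ref{tune}) was used.
The resulting real trigonometric polynomial $F$ satisfies (\ref{balance}) with the vector $\lambda^{-q}(v,0)$.
Its vectors $(m,n)$ are pairwise nonparallel.
As $\lambda\to\infty$, Lemma 2(b) gives $\|F-f_\lambda\|_2\to0$, and the total power of the lines $(m,n)$ tends to $|c_m|^2$ for each $m$.

Fix $\lambda$ large and use the box $Q\times[0,\delta']^q$.
As $\delta'\to0$, the density of the line $(m,n)$ is continuous and tends uniformly to $p_m$.
The process tends, uniformly over the box, to the one with fixed $z$.
Since the inequalities in (i) and (iii) are strict, $F$ is a model for small $\delta'$.
We rename it $f$ and put $K=|M|$.

{\it Step 3: Packing the lines.}
For an integer $H$ let $I_m(a)$ be the interval from $m\cdot a$ to $m\cdot a+m\cdot v/H$ modulo one.
Its length is $|c_m|^2/H$.
We claim that for arbitrarily large $H$ there are $H'$ velocities $a_h\in Q$, with $(1-6\eps)H\le H'\le H$, such that all $I_m(a_h)$ lie in $[0,1/2]$ and have disjoint interiors.

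Cut $(0,1/2)$ into $J$ equal windows and put $H=WJ$.
The integer $W$ is fixed below, and $J\to\infty$.
For each window let $P_m=\eta+\max p_m$, the maximum being taken over that window.
By (iii) we can fix $\eta>0$ so that, for large $J$, every window has
\[
\sum_m(|c_m|^2+\eta)P_m\le1+2\eps .
\]
Independently for each window, select the type $m$ with probability $(|c_m|^2+\eta)P_m/(1+2\eps)$, and no type with the remaining probability.
In a window of type $m$, lay a uniformly shifted grid of spacing $(|c_m|^2+\eta)/H$.
The grid cells contained in the window are {\it slots} of type $m$.

Call $a$ regular if its $K$ intervals lie in different windows, each farther than $\eta/H$ from the ends.
The irregular $a$ have measure $O(1/W)+O(1/J)$ with respect to the uniform probability $da$ on $Q$.
We fix $W$ so that this is below $\eps$ for large $J$.
From now on, constants may depend on everything except $J$.

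For regular $a$, the events that $I_m(a)$ fits into a slot of type $m$ are independent.
Their probabilities are
\[
\pi_m(a)=\frac{\eta P_m}{1+2\eps}\ge\frac{\eta^2}{1+2\eps},
\]
with $P_m$ taken in the window of $I_m(a)$.
Let $\Lambda(a)=\prod_m\pi_m(a)^{-1}$ if $a$ is regular and all its intervals fit, and $\Lambda(a)=0$ otherwise.
Then $\Lambda=O(1)$, and $\av{\Lambda(a)}=1$ for regular $a$.

Form a hypergraph whose vertices are the slots and whose edges contain one slot of each type.
Give an edge the weight $H\int\Lambda(a)\,da$, integrated over those $a$ whose intervals fit into its slots.
The expected total weight exceeds $(1-\eps)H$.
Since joint densities are bounded, the weight through two slots is $O(H\cdot H^{-2})=O(1/J)$.

The weight through one slot $A$ of type $m$ is
\[
\mathrm{wt}(A)=H\int1[I_m(a)\subset A]\,\Lambda(a)\,da=O(1).
\]
Condition on the configuration in the window of $A$.
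The condition $I_m(a)\subset A$ confines $m\cdot a$ to an interval of length $\eta/H$.
The conditional mean of $\mathrm{wt}(A)$ is therefore at most $\eta P_m/\pi_m=1+2\eps$.

For two velocities $a,a'$ in this integral, $\Lambda(a)$ and $\Lambda(a')$ are conditionally independent unless some $I_{m'}(a)$ and $I_{m''}(a')$ with $m',m''\ne m$ share a window.
The admissible $a$ have measure $O(1/H)$.
Given $a$, the exceptional $a'$ have measure $O(1/(HJ))$, because $m\cdot a'$ and $m''\cdot a'$ have a bounded joint density.
So the conditional variance of $\mathrm{wt}(A)$ is $O(1/J)$.
By Chebyshev's inequality, $\mathrm{wt}(A)>1+3\eps$ has conditional probability $O(1/J)$.

There are $O(J)$ slots.
Deleting all edges through slots with $\mathrm{wt}(A)>1+3\eps$ thus removes an expected weight $O(1)$.
For large $J$, some configuration retains a weight of at least $(1-2\eps)H$.
We divide the weights by $1+3\eps$ and apply Kahn's theorem to the edges of positive weight.
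This gives at least $(1-6\eps)H$ disjoint edges, of which we keep at most $H$.
Choosing one velocity from each proves the claim.

Each of these edges comes from a set of velocities of positive measure.
We may therefore also require $k\cdot a_h\notin\mathbb Z$ for all integer vectors $k\ne0$.
We fix $H$ so large that $|v|\max|\nabla f|/H<\eps$.

{\it Step 4: The time series.}
Let $T=\lfloor N/H\rfloor$. For $0\le h<H'$ and $0\le t<T$ put
\begin{equation}
y(hT+t)=f(x_t),\qquad x_t=ta_h+\frac{t^2}{2N}\,v ,
\label{sample}
\end{equation}
and set $y=0$ at the remaining times.

This is a sum of a fixed number of chirps.
By Lemma 2(a) and (\ref{balance}), the Fourier moduli of the chirp $(h,m)$ approach the indicator of $I_m(a_h)$.
Its complex conjugate covers the mirror interval.
All these intervals have disjoint interiors, and their total length is
$2(H'/H)\sum_m|c_m|^2\ge1-8\eps$.
Hence
\begin{equation}
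\limsup_{N\to\infty}\big\||\hat y|-1\big\|^2\le8\eps .
\label{flat}
\end{equation}

For an integer vector $k\ne0$, the sum $\sum_{t<T}e(k\cdot x_t)$ is a bounded geometric sum if $k\cdot v=0$.
Otherwise it is $O(\sqrt N)$ by van der Corput's second derivative test (\cite{Titchmarsh}, Theorem 5.9).
By Weyl's criterion, the $x_t$ of each block become equidistributed on the torus.
For fixed $j$ we also have $|x_{t+j}-x_t-ja_h|\le j|v|/H+o(1)$.
By (i) and the choice of $H$, the empirical law of each block is thus within $2\eps+o(1)$ of $Y$.
The remaining times form a fraction of at most $6\eps+o(1)$, so
$\limsup\dist(\Law(y),Y)\le8\eps$.

Now keep the phases of $y$ and set all its moduli to one.
By (\ref{flat}), this moves $\Law(y)$ by at most $\sqrt{8\eps}+o(1)$.
Letting $\eps$ decrease sufficiently slowly with $N$ proves (\ref{goal}) for white $Y$.

{\it Step 5: General spectra.}
Let $S_Y\le S$.
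Filter $Y$ with the transfer function $1_{S>0}S^{-1/2}$, which is square integrable against $S_Y$.
The result $\tilde Y$ is stationary with a spectral density $\tilde S\le1$, and filtering it with $\sqrt S$ returns $Y$.

Let $Z'$ be an independent Gaussian process with density $1-\tilde S$.
Add $\delta^{-1/2}Z'$ to $\tilde Y$ on an independent event of probability $\delta$.
This gives a white stationary process within $\delta$ of $\tilde Y$.
By Steps 1--4 and a diagonal argument, there are series $\tilde y$ with unit moduli and $\Law(\tilde y)\to\tilde Y$.

Let $y$ have the phases of $\tilde y$ and the moduli $\sqrt{S_k}$.
Choose a real, even trigonometric polynomial $G$ with $\|G-\sqrt S\|_2<\eps$, and use the same letter for the moving average with this transfer function.
By continuity, $\Law(G\tilde y)\to G\tilde Y$.
Moreover,
\begin{gather*}
\|y-G\tilde y\|^2=\frac1N\sum_k|\sqrt{S_k}-G(k/N)|^2\to\|\sqrt S-G\|_2^2,\\
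\av{|Y_0-(G\tilde Y)_0|^2}=\int|\sqrt S-G|^2\tilde S\,d\theta<\eps^2 .
\end{gather*}
Thus $\limsup\dist(\Law(y),Y)\le2\eps$ for every $\eps$, which proves (\ref{goal}). \qedbox

{\it Tails, memory and predictability.}
We now specialize Theorem 2 to Gaussian white noise, where $\mu^2=\pi/4$.
(The same fraction is familiar from phase-only image reconstruction \cite{Kermisch70}.)
The following statements refer to the limit process $X$.

First, the attainable amplitude distributions are exactly the convolutions of a centered Gaussian of variance $1-\pi/4$ with a centered law of variance at most $\pi/4$.
For sufficiency, take the $Y_t$ independent.
All joint cumulants of order $n\ge3$ are $\mu^n$ times those of $Y$.
If $X$ has unit variance, skewness $s$ and finite excess kurtosis $\kappa$, then Pearson's inequality $\av{Y_0^4}\ge\av{Y_0^3}^2+1$ becomes
\begin{equation}
\kappa\ge\frac4\pi s^2-\frac{\pi^2}8 .
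\end{equation}
Equality holds for two-valued $Y_0$.

Second, tails and volatility memory can be set together.
Take $Y_t=\sigma_t\zeta_t$.
The $\zeta_t$ are independent, identically distributed and centered, with unit variance and $P(\pm\zeta_t>x)\sim A_\pm x^{-\alpha_\pm}$ for any $\alpha_\pm>2$.
The factor $\sigma$ is any independent, positive, stationary process with finite moments and $\av{\sigma_t^2}=1$, for instance a lognormal one with long memory.
Then $Y$ is white, so $X$ is attainable.
Conditioning on $\sigma_t$ and $Z_t$ and using dominated convergence gives the tails, and expanding the squares gives the correlations at lags $\tau\ne0$:
\begin{gather}
P(\pm X_t>x)\sim A_\pm\av{(\mu\sigma_0)^{\alpha_\pm}}\,x^{-\alpha_\pm},\\
\av{X_0^2X_\tau^2}-1=\frac{\pi^2}{16}\big(\av{\sigma_0^2\sigma_\tau^2}-1\big).
\end{gather}
More generally, any stationary model of uncorrelated returns with unit variance can serve as $Y$, including models with leverage or time asymmetry.

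Third, the nonlinear prediction error, which \cite{Raeth15} relates numerically to phase correlations, has a universal floor.
For $\tau\ge1$, $Z_{t+\tau}$ is independent of $Y$ and of the past of $X$.
Every predictor $F$ therefore obeys
\begin{equation}
\av{[X_{t+\tau}-F(X_t,X_{t-1},\dots)]^2}\ge1-\pi/4 .
\end{equation}
This is sharp.
The process $Y_t=\sqrt2\cos(\Omega t+\Theta)$, with independent uniform $\Omega\in(0,\pi)$ and $\Theta\in(-\pi,\pi)$, is white.
The time average of $X_tX_{t-1}$ over the past determines $\Omega$, and the Fourier coefficient at $\Omega$ then determines $\Theta$.
So $Y_{t+\tau}$ can be predicted without error.

Finally, for $\mu=1$ the Gaussian part is absent.
Every stationary process with a spectral density is then a limit of series that have exactly the periodogram $S_k$.
If such a process takes the values $\pm1$ and $S_Y=S$, then $\|y-\operatorname{sgn}y\|\to0$.
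One obtains sign sequences with the pattern frequencies of $Y$ whose moduli approach $\sqrt S$ in mean square.
This extends the flat sign sequences of \cite{OpenAI1,OpenAI2} to prescribed patterns and spectra, although in a weaker norm than the uniform one used there.

{\it Summary.}
We have classified the processes that can be generated by Fourier phases chosen independently of the moduli.
Starting from Gaussian white noise, a share $\pi/4$ of the power can be given the statistics of any uncorrelated stationary process, and the rest remains independent Gaussian noise.
Power law tails with any exponent above two follow already from the explicit rule (\ref{rule}) with the shifts (\ref{shift}).
The general construction is an existence proof and provides neither a rate of convergence nor an efficient algorithm.
It also does not cover methods that adapt the phases to the realized moduli, such as iterated amplitude adjustment \cite{Schreiber96}.
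Both questions remain open.

\begin{thebibliography}{99}
\bibitem{Theiler92} J. Theiler, S. Eubank, A. Longtin, B. Galdrikian, and J. D. Farmer, Physica D {\bf 58}, 77 (1992).
\bibitem{Schreiber96} T. Schreiber and A. Schmitz, Phys. Rev. Lett. {\bf 77}, 635 (1996).
\bibitem{Raeth15} C. R\"ath and I. Laut, {\it Time Series with Tailored Nonlinearities}, arXiv:1509.00223 (2015).
\bibitem{Gopi99} P. Gopikrishnan, V. Plerou, L. A. N. Amaral, M. Meyer, and H. E. Stanley, Phys. Rev. E {\bf 60}, 5305 (1999).
\bibitem{Schreiber18} K. Schreiber, H. I. Modest, and C. R\"ath, {\it Phase Walk Analysis of Leptokurtic Time Series}, arXiv:1806.02273 (2018).
\bibitem{Steinwolf96} A. Steinwolf, Comput. Stat. Data Anal. {\bf 21}, 163 (1996).
\bibitem{Holtkamp} L. Holtkamp, {\it Synthetic Signal Shaping}, engrXiv preprint 7678.
\bibitem{OpenAI1} OpenAI, {\it Asymptotically minimal maxima of real Littlewood polynomials}, preprint, github.com/openai/math (23 September 2026).
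\bibitem{OpenAI2} OpenAI, {\it Ultraflat real Littlewood polynomials}, preprint, github.com/openai/math (5 October 2026).
\bibitem{Packard80} N. H. Packard, J. P. Crutchfield, J. D. Farmer, and R. S. Shaw, Phys. Rev. Lett. {\bf 45}, 712 (1980).
\bibitem{Titchmarsh} E. C. Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, 1986).
\bibitem{Kahn96} J. Kahn, Random Struct. Algorithms {\bf 8}, 149 (1996).
\bibitem{Ohsaki79} Y. Ohsaki, Earthquake Eng. Struct. Dyn. {\bf 7}, 427 (1979).
\bibitem{Kermisch70} D. Kermisch, J. Opt. Soc. Am. {\bf 60}, 15 (1970).
\end{thebibliography}

\end{document}
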